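# A Short Proof of the One-Sample Surrogate Theorem for Non-Gaussian ERM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Louart, Tiomoko and Liao (2026) proved that a convex empirical risk minimizer trained on non-Gaussian data has asymptotically the same normalized mean and prediction variance as a surrogate built from one Gaussian vector. Their theorem applies to pure Lasso and to uniformly strongly convex penalties. We give a short, self-contained proof. Observations are traded, one at a time, for an explicit convex term and a little Gaussian noise. Two ways of doing this bound the expected minimum from above and below, and the bounds meet by the Fenchel–Young and Cauchy–Schwarz inequalities. We need no Hamilton–Jacobi transport, no Stein kernel, and no active-set analysis of the empirical Lasso. The proof shows that the entire laws of the two minimizers merge in normalized Wasserstein distance, and it replaces the Poincaré inequality by a variance bound for quadratic forms.

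## 1 Introduction

Let $(x_i,y_i)_{i\le n}$ be independent copies of a pair $(x,y)$ with $x\in\mathbb R^p$, and let $p/n\to c\in(0,\infty)$. We consider the empirical risk minimization (ERM) problem

$$
\widehat W\in\operatorname*{arg\,min}_w\Big\{\rho(w)+\sum_{i=1}^nL_{y_i}(x_i^\top w/\sqrt n)\Big\}.\tag{1}
$$

Both the loss and the penalty are convex. We assume neither smoothness of $\rho$ nor independence of the coordinates of $x$.

Put $\Sigma_x:=\mathbb E[xx^\top]$. Zhang et al. (2026) compare $\widehat W$ with the *one-sample surrogate*

$$
W_*:=\operatorname*{arg\,min}_w\Big\{\rho(w)+\frac{\nu_*}2w^\top\Sigma_xw+\beta_*G^\top w-\sqrt n\,\eta_*^\top w\Big\},\qquad G\sim N(0,\Sigma_x).\tag{2}
$$

Its coefficients solve a fixed-point system that involves the true law of $(x,y)$. Their main result, Theorem 4, says that $\widehat W$ and $W_*$ have matching normalized means and prediction variances. We deduce it from a single inequality between expected minima.

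## 2 Main contributions and comparison with prior work

**Two replacements instead of transport along a characteristic.** The only earlier proof we know is that of Zhang et al. (2026). It derives an approximate Hamilton–Jacobi equation, proves regularity of the Hamiltonian, and propagates the gradient of the value by a Grönwall argument. We never identify the moments of an intermediate problem. The cost of inserting one observation is a saddle value, and freezing either saddle variable at its population value gives a one-sided bound. These bounds add up, and the two totals coincide (Section 4.3).

Replacing observations one by one is Lindeberg's method, applied to ERM by Montanari and Saeed (2022), among others. Choosing each step from the current moments follows the adaptive interpolation of Barbier and Macris (2019). Our replacement term imitates the auxiliary problem of the convex Gaussian min–max theorem (Gordon, 1988; Thrampoulidis et al., 2018), whose non-Gaussian extension was proposed heuristically by Yaakoubi et al. (2026). The closing computation is a form of duality for the Hilbert-space programs of Bellec and Koriyama (2023) and Zhang et al. (2026, Appendix A).

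**A direct Gaussian approximation for fresh scores.** The original argument uses a Stein kernel, a spectral truncation, Stein's equation, and smoothing of conditional distribution functions. We apply the Efron–Stein inequality to one vector field (Lemma B.3). The bound on its Jacobian comes from Bobkov et al. (2020, Section 5).

**Lasso sparsity read off the surrogate.** Zhang et al. bound the empirical support through the response at a data-selected force, and they localize the minimizer by a separate empirical-process argument. We count active coordinates only for the surrogate and transfer the count by perturbing the penalty. Localization then follows from concentration of minima. Deducing stability from a support size below $n$ is familiar for Gaussian designs (Bayati and Montanari, 2012; Celentano et al., 2023).

**Ideas retained from the original proof.** We take from Zhang et al. the calibrated cutoff, the computation of the insertion cost by shifting a Gaussian probe, the bound on nearly active coordinates, and the small-ball net. Each is proved below in the form we need. No result of that paper is used in our proofs.

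**Organization.** Section 3 states the results and Section 4 proves the central inequality. Appendix A lists the standard tools. Appendices B and C prove the two supporting propositions, and Appendix D concludes.

## 3 Setting and theoretical results

### 3.1 Calibration of the surrogate

Let $Z\sim N(0,1)$ be independent of $(x,y)$. For $\mu_*\in\mathbb R^p$ and $\alpha_*,\kappa_*\ge0$, put

$$
U_*:=x^\top\mu_*+\alpha_*Z,\qquad \zeta_*:=\operatorname{prox}_{\kappa_*L_y}(U_*),\qquad \xi_*:=L_y'(\zeta_*),
$$

so that $U_*=\zeta_*+\kappa_*\xi_*$. The population system, with $\beta_*,\nu_*>0$, is

$$
\begin{gathered}
\beta_*^2=\mathbb E[\xi_*^2],\qquad \nu_*=\mathbb E\Big[\frac{L_y''(\zeta_*)}{1+\kappa_*L_y''(\zeta_*)}\Big],\qquad \eta_*=\nu_*\Sigma_x\mu_*-\mathbb E[x\xi_*],\\
\mu_*=\frac{\mathbb E[W_*]}{\sqrt n},\qquad \alpha_*^2=\frac{\operatorname{tr}(\Sigma_x\operatorname{Cov}W_*)}n,\qquad \kappa_*=-\frac{\mathbb E[G^\top W_*]}{\beta_*n}.
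\end{gathered}\tag{3}
$$

Under the hypotheses of Zhang et al. there is exactly one solution (their Theorem 1). Our argument applies to any solution of (3).

### 3.2 Asymptotic setting and assumptions

The data law, loss and penalty may vary with $n$, but the constants below may not. We suppose that $p/n\to c\in(0,\infty)$ and $\underline c_xI\preceq\Sigma_x\preceq KI$ with $\underline c_x>0$.

**Assumption 1 (Penalty and loss).** The penalty $\rho$ is finite, convex, and minimized only at $0$. The losses are nonnegative and $C^2$, with $L_y(0)\le L_0$ almost surely, $|L_y'|\le L_1$ and $L_y''\le L_2$. For each $T<\infty$, $L_y''\ge c_L(T)>0$ on $[-T,T]$.

**Assumption 2 (Quadratic forms).** For every matrix $A$, $\operatorname{Var}(x^\top Ax)\le K_Q^2\|A\|_{\rm hs}^2$.

**Assumption 3 (Penalty and design).** One of the following holds.

1. $\rho=\lambda\|\cdot\|_1$ with $0<\lambda_-\le\lambda\le\lambda_+$, and $\mathbb P\big(|x^\top u|\le r\sqrt{u^\top\Sigma_xu}\big)\le A_{\rm ac}r$ for all $u\ne0$ and $0<r<1$.
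2. $\rho$ is $\gamma_{\rm sc}$-strongly convex, with $\gamma_{\rm sc}>0$.

These conditions follow from those of Zhang et al., who require $C^4$ losses and a Poincaré inequality with constant $C_{\rm P}$. To check Assumption 2, we may take $A$ symmetric. Apply the Poincaré inequality to $T\tanh(x^\top Ax/T)$ and let $T\to\infty$. Fatou's lemma gives $\operatorname{Var}(x^\top Ax)\le4C_{\rm P}\mathbb E|Ax|^2\le4C_{\rm P}K\|A\|_{\rm hs}^2$.

### 3.3 Prediction moments and consequences

For random vectors $X,Y$, let $d_2(X,Y)$ be the infimum of $(\mathbb E|X-Y|^2)^{1/2}$ over all couplings of their laws.

**Theorem 1 (Comparison with the surrogate).** *Suppose that Assumptions 1–3 hold and that*

$$
\sup_n\Big\{\frac1n\mathbb E|W_*|^2+\kappa_*\Big\}<\infty,\qquad\liminf_{n\to\infty}\alpha_*^2>0.\tag{4}
$$

*Then $d_2(\widehat W/\sqrt n,\,W_*/\sqrt n)\to0$ for every measurable choice of minimizer in (1). In particular,*

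$$
\Big|\frac{\mathbb E[\widehat W]}{\sqrt n}-\mu_*\Big|+\Big|\frac1n\operatorname{tr}(\Sigma_x\operatorname{Cov}\widehat W)-\alpha_*^2\Big|\longrightarrow0.\tag{5}
$$

Statement (5), for the minimum-norm minimizer, is Theorem 4 of Zhang et al. The next two corollaries contain their Corollaries 5–6 and their Theorem 2. We write $d_1$ for the 1-Wasserstein distance between laws on $\mathbb R$.

**Corollary 2 (Fresh scores).** *Under the assumptions of Theorem 1, let $(x,y)$ be a fresh pair. Uniformly over measurable $f(u;x,y)$ that are 1-Lipschitz in $u$,*

$$
\mathbb E\big[f(x^\top\widehat W/\sqrt n;x,y)-f(U_*;x,y)\big]\to0 .
$$

*Hence $\mathbb E_x\,d_1\big(\mathcal L(x^\top\widehat W/\sqrt n\mid x),N(x^\top\mu_*,\alpha_*^2)\big)\to0$. For labels in $\{\pm1\}$, the error of the sign classifier is $\mathbb P(yU_*<0)+o(1)$.*

**Corollary 3 (The calibrated path).** *Let $W_1:=\widehat W$. For $0\le t<1$, take independent $B_i\sim\mathrm{Bernoulli}(t)$ and let $W_t$ minimize*

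$$
\rho(w)+\sum_iB_iL_{y_i}(x_i^\top w/\sqrt n)+(1-t)\Big(\frac{\nu_*}2w^\top\Sigma_xw-\sqrt n\,\eta_*^\top w\Big)+\sqrt{1-t}\,\beta_*G^\top w .
$$

*Under the assumptions of Theorem 1, the conclusions of Theorem 1 and Corollary 2 hold for $W_t$, uniformly in $t\in[0,1]$.*

## 4 Replacement mechanism

### 4.1 Normalization

From now on $x$, $\mu_*$ and $\eta_*$ stand for $\Sigma_x^{-1/2}x$, $\Sigma_x^{1/2}\mu_*$ and $\Sigma_x^{-1/2}\eta_*$. Thus $\mathbb E[xx^\top]=I$, and Assumption 2 holds with a new constant. Put

$$
\theta:=\frac{\Sigma_x^{1/2}w}{\sqrt n},\qquad g:=\frac{\Sigma_x^{-1/2}G}{\sqrt n}\sim N(0,I/n),\qquad R(\theta):=\frac{\rho(w)-\rho(0)}n,
$$

$$
\ell_i(\theta):=L_{y_i}(x_i^\top\theta),\qquad F:=R+\frac1n\sum_{i\le n}\ell_i,\qquad P(\theta):=\frac{\nu_*}2|\theta|^2-\eta_*^\top\theta .
$$

The image $\hat\theta$ of $\widehat W$ minimizes $F$. The image $\theta_*$ of $W_*$ minimizes $R(\theta)+P(\theta)+\beta_*g^\top\theta$. Therefore $s_*:=-\nabla P(\theta_*)-\beta_*g$ lies in $\partial R(\theta_*)$, and

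$$
\mathcal R_*(\theta):=R(\theta)-R(\theta_*)-s_*^\top(\theta-\theta_*)\ge0 .
$$

System (3) and Gaussian integration by parts in $Z$ give

$$
\begin{gathered}
\mathbb E\theta_*=\mu_*,\qquad\mathbb E|\theta_*-\mu_*|^2=\alpha_*^2,\qquad\mathbb E[g^\top\theta_*]=-\kappa_*\beta_*,\\
\mathbb E[x\xi_*]=\nu_*\mu_*-\eta_*,\qquad\mathbb E[Z\xi_*]=\nu_*\alpha_* .
\end{gathered}\tag{6}
$$

Let $M:=3+\sup_n\|\theta_*\|_{L^2}$ and $\mathbb B:=\{|\theta|\le M\}$. Minima are over $\mathbb B$ unless stated otherwise. We always take $n$ large, and $C$ denotes constants that do not depend on $n$. Lemma A.1 shows that $\nu_*$ and $\beta_*$ are bounded away from zero, and that

$$
\mathbb E\big||\theta_*-\mu_*|-\alpha_*\big|\to0,\qquad\mathbb E\big[|\theta_*|^2\mathbf 1_{\{|\theta_*|>M-2\}}\big]\to0.\tag{7}
$$

### 4.2 Trading one observation

Fix $\gamma>0$. Call $(Q,\sigma)$ *admissible* if $Q$ is deterministic, continuous and $\gamma$-strongly convex on $\mathbb B$, and $\gamma\le\sigma\le L_1$. Define

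$$
V_k(Q,\sigma):=\mathbb E\min_\theta\Big\{Q(\theta)+\frac1n\sum_{i\le k}\ell_i(\theta)+\sigma g^\top\theta\Big\}.\tag{8}
$$

Write $L_y^*$ for the convex conjugate of $L_y$. Let $\Xi$ be the set of functions $\xi(x,y,Z)$ such that $|\xi|\le L_1$, $L_y^*(\xi)$ is integrable, and $\mathbb E[Z\xi]\ge0$. It contains $\xi_*$. For $\xi\in\Xi$ and $m\in\mathbb B$, set

$$
h_{\xi,m}(\theta):=\mathbb E[x\xi]^\top\theta+\mathbb E[Z\xi]\,|\theta-m|-\mathbb E[L_y^*(\xi)],
$$

$$
T_{\xi,m}(Q,\sigma):=\Big(Q+\tfrac1nh_{\xi,m},\ \sqrt{\sigma^2+\tfrac1n\mathbb E[\xi^2]}\Big).
$$

The function $h_{\xi,m}$ is deterministic, convex and $2L_1$-Lipschitz.

**Proposition 4 (One-step replacement).** *For every $k<n$ and every admissible $(Q,\sigma)$, there are $m^\circ\in\mathbb B$ and $\xi^\circ\in\Xi$ such that, for all $\xi\in\Xi$ and $m\in\mathbb B$,*

$$
V_k\big(T_{\xi,m^\circ}(Q,\sigma)\big)-o(1/n)\ \le\ V_{k+1}(Q,\sigma)\ \le\ V_k\big(T_{\xi^\circ,m}(Q,\sigma)\big)+o(1/n).
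$$

*For fixed $\gamma$, the errors are uniform in $k,Q,\sigma,\xi$ and $m$.*

The proof is in Appendix B. We will need no further information about $m^\circ$ or $\xi^\circ$.

### 4.3 Two choices that meet at the surrogate

Fix $\epsilon\in(0,1]$, and put $N:=\lfloor(1-\epsilon)n\rfloor$ and $\epsilon_n:=1-N/n$. Let $\theta_\epsilon$ be the minimizer over $\mathbb B$ of the cutoff objective

$$
F_\epsilon(\theta):=R(\theta)+\frac1n\sum_{i\le N}\ell_i(\theta)+\epsilon_nP(\theta)+\sqrt{\epsilon_n}\,\beta_*g^\top\theta .
$$

**Proposition 5 (Comparison inequality).** *Uniformly over deterministic continuous $f$ such that $R+f+\frac{\epsilon\nu_*}4|\cdot|^2$ is convex,*

$$
\mathbb E\min(F_\epsilon+f)-\mathbb E\min F_\epsilon\ \ge\ \mathbb E\min_\theta\Big\{f(\theta)+\mathcal R_*(\theta)+\frac{\epsilon\nu_*}2|\theta-\theta_*|^2\Big\}-o(1).\tag{9}
$$

*Consequently $d_2(\theta_\epsilon,\theta_*)\to0$.*

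*Proof.* Put $Q_0:=R+\epsilon_nP$ and $\sigma_0:=\sqrt{\epsilon_n}\,\beta_*$, so that $\mathbb E\min(F_\epsilon+f)=V_N(Q_0+f,\sigma_0)$. We apply Proposition 4 for $k=N-1,\dots,0$. Each step adds a convex function and raises $\sigma^2$ by at most $L_1^2/n$. Hence every pair that occurs is admissible, for one $\gamma=\gamma(\epsilon)>0$, and the $N$ errors sum to $o(1)$. Both bounds will involve

$$
v_*:=\mathbb E Q_0(\theta_*)+(1-\epsilon_n)\mathbb E L_y(\zeta_*)-\epsilon_n\kappa_*\beta_*^2 ,
$$

which is finite because $0\le R(\theta_*)\le s_*^\top\theta_*$.

*Upper bound: freeze $m=\mu_*$.* We obtain $\xi_1,\dots,\xi_N\in\Xi$ with

$$
\mathbb E\min F_\epsilon\le V_0\Big(Q_0+\frac1n\sum_kh_{\xi_k,\mu_*},\ \sigma\Big)+o(1),\qquad\sigma^2=\epsilon_n\beta_*^2+\frac1n\sum_k\mathbb E[\xi_k^2].
$$

Evaluate the objective on the right at $\theta_*\mathbf 1_{\{\theta_*\in\mathbb B\}}$. By (7) and $R\ge R(0)$, the expected result is at most the expected value at $\theta_*$, plus $o(1)$.

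By (6), Jensen's inequality and the Fenchel–Young inequality,

$$
\mathbb E\,h_{\xi_k,\mu_*}(\theta_*)\le\mathbb E[\xi_kU_*-L_y^*(\xi_k)]\le\mathbb E L_y(\zeta_*)+\kappa_*\mathbb E[\xi_k\xi_*].
$$

By (6) and the Cauchy–Schwarz inequality,

$$
\sigma\,\mathbb E[g^\top\theta_*]=-\kappa_*\sigma\beta_*\le-\kappa_*\Big(\epsilon_n\beta_*^2+\frac1n\sum_k\mathbb E[\xi_k\xi_*]\Big).
$$

The unknown $\xi_k$ cancel in the sum, leaving $\mathbb E\min F_\epsilon\le v_*+o(1)$.

*Lower bound: freeze $\xi=\xi_*$.* We obtain $m_1,\dots,m_N\in\mathbb B$ with

$$
\mathbb E\min(F_\epsilon+f)\ge V_0\Big(Q_0+f+\frac1n\sum_kh_{\xi_*,m_k},\ \beta_*\Big)-o(1).
$$

For $\theta,m\in\mathbb B$, Cauchy–Schwarz gives

$$
\alpha_*|\theta-m|\ge(\theta_*-\mu_*)^\top\theta-(\theta_*-\mu_*)^\top m-2M\big||\theta_*-\mu_*|-\alpha_*\big| .
$$

The last two terms do not depend on $\theta$, and their expectations are $0$ and $o(1)$. So the unknown $m_k$ drop out. Since $\mathbb E[x\xi_*]+\nu_*(\theta_*-\mu_*)=\nabla P(\theta_*)$, we get $\mathbb E\min(F_\epsilon+f)\ge\mathbb E\min(f+\Lambda)-o(1)$, where

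$$
\Lambda(\theta):=Q_0(\theta)+(1-\epsilon_n)\big(\nabla P(\theta_*)^\top\theta-\mathbb E L_y^*(\xi_*)\big)+\beta_*g^\top\theta .
$$

Expanding $P$ at $\theta_*$ gives

$$
\Lambda(\theta)=\Lambda(\theta_*)+\mathcal R_*(\theta)+\frac{\epsilon_n\nu_*}2|\theta-\theta_*|^2.
$$

By (6), $\mathbb E[\nabla P(\theta_*)^\top\theta_*]=\mathbb E[\xi_*U_*]$. Also $\xi_*U_*-L_y^*(\xi_*)=L_y(\zeta_*)+\kappa_*\xi_*^2$. Therefore $\mathbb E\Lambda(\theta_*)=v_*$, and subtracting the upper bound proves (9).

*Wasserstein distance.* For bounded continuous $\phi$, take

$$
f(\theta):=\sup_{u\in\mathbb R^p}\Big\{\phi(u)-\frac{\epsilon\nu_*}4|u-\theta|^2\Big\}.
$$

Then $f+\frac{\epsilon\nu_*}4|\cdot|^2$ is a finite-valued supremum of affine functions, so (9) applies. Its left side is at most $\mathbb Ef(\theta_\epsilon)$. Choosing $u=\theta_*$ shows that its right side is at least $\mathbb E\phi(\theta_*)-o(1)$. By Kantorovich duality,

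$$
\frac{\epsilon\nu_*}4\,d_2(\theta_\epsilon,\theta_*)^2=\sup_\phi\{\mathbb E\phi(\theta_*)-\mathbb Ef(\theta_\epsilon)\}\le o(1).\qquad\square
$$

### 4.4 Removing the cutoff

For small $\epsilon$, the point $\theta_\epsilon$ nearly minimizes $F$. It therefore suffices to show that near-minimizers are close to one another. Let

$$
\mathcal N_\delta:=\{\theta\in\mathbb B:F(\theta)\le\min F+\delta\}.
$$

**Proposition 6 (Stability).** *For every $b>0$ there is $\delta>0$ with $\limsup_n\mathbb P(\operatorname{diam}\mathcal N_\delta>b)\le b$.*

This is immediate for strongly convex penalties. For Lasso, Appendix C derives it from a second choice of $f$ in (9).

## 5 Final discussion

Propositions 4 and 5 do not use Assumption 3. That assumption serves only for stability and for a crude bound on $|\hat\theta|$, so these are the two points to check for any other convex penalty.

Assumption 2 also admits discrete features, such as independent signs, for which no Poincaré inequality holds. In the strongly convex case, Corollary 3 thus weakens the concentration hypothesis, one of the directions raised by Zhang et al. We claim no convergence rate and nothing about exact supports.

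## Key proof table

| Step | Idea | Location | Counterpart in Zhang et al. |
|---|---|---|---|
| Gaussian scores | Efron–Stein for one vector field | Lemmas B.1–B.3 | Appendix C |
| Insertion cost | Gaussian shift and Fenchel duality | Lemma B.4 | Appendix D |
| Identification | Two one-sided replacements | Section 4.3 | Appendices B.2 and E |
| Lasso stability | A perturbed penalty in (9), then a net | Appendix C | Lemmas F.2, F.4 and Proposition F.5 |
| Localization | Concentration of two minima | Appendix D | Lemma F.3 |

## A Standard tools and elementary bounds

### A.1 Published results used

Items 1–3 are in Boucheron et al. (2013). Below, $z\sim N(0,I_p)$.

1. *Efron–Stein.* A function $Y$ of independent inputs satisfies $\operatorname{Var}Y\le\sum_i\mathbb E\operatorname{Var}_iY$, where $\operatorname{Var}_i$ is the variance over input $i$. Moreover $\mathbb E\operatorname{Var}_iY\le\mathbb E(Y-Y_i)^2$ whenever $Y_i$ does not depend on input $i$.
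2. *Gaussian concentration.* For Lipschitz $\phi$, $\operatorname{Var}\phi(z)\le\mathbb E|\nabla\phi(z)|^2$ and $\|\phi(z)-\mathbb E\phi(z)\|_{L^4}\le C\operatorname{Lip}(\phi)$.
3. *Symmetrization and contraction.* With independent random signs $\varepsilon_i$,
$$\mathbb E\sup_{|u|\le1}\sum_{i\le k}\big(|x_i^\top u|-\mathbb E|x^\top u|\big)\le2\,\mathbb E\Big|\sum_{i\le k}\varepsilon_ix_i\Big|.$$
4. *Burkholder (1973).* Martingale differences $\Delta_i$ satisfy $\|\sum_i\Delta_i\|_{L^4}^2\le C\sum_i\|\Delta_i\|_{L^4}^2$.
5. *Second-order Stein* (Bellec and Zhang, 2021, Theorem 2.1). For Lipschitz $u:\mathbb R^p\to\mathbb R^p$,
$$\mathbb E\big(z^\top u(z)-\operatorname{div}u(z)\big)^2\le\mathbb E|u(z)|^2+\mathbb E\|Du(z)\|_{\rm hs}^2.$$
6. *Kantorovich duality* (Villani, 2009, Theorem 5.10). For $a>0$, with $\phi$ ranging over bounded continuous functions,
$$a\,d_2(X,Y)^2=\sup_\phi\Big\{\mathbb E\phi(Y)-\mathbb E\sup_u\big(\phi(u)-a|u-X|^2\big)\Big\}.$$

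### A.2 Elementary bounds

Suppose that $\Psi$ is $\gamma$-strongly convex on $\mathbb B$ with minimizer $\theta$. Then $\Psi(v)\ge\Psi(\theta)+\frac\gamma2|v-\theta|^2$ on $\mathbb B$. Hence, for every Lipschitz $h$,

$$
0\le\min\Psi+h(\theta)-\min(\Psi+h)\le\frac{\operatorname{Lip}(h)^2}{2\gamma}.\tag{10}
$$

For $k\le n$, item 3 gives

$$
\mathbb E\sup_{|u|\le1}\frac1n\sum_{i\le k}|x_i^\top u|\le\frac{k+2\sqrt{kp}}n\le C\sqrt{k/n}.\tag{11}
$$

Since $0\le\ell_i(\theta)\le L_0+L_1|x_i^\top\theta|$, and $\beta_*\le L_1$, $\nu_*\le L_2$, $|\eta_*|\le L_2M+L_1$, it follows that

$$
\mathbb E\sup_{\mathbb B}|F-F_\epsilon|\le C\sqrt\epsilon\qquad(n\ge1/\epsilon),\tag{12}
$$

with $C$ independent of $\epsilon$.

**Lemma A.1 (Population bounds).** *We have $\nu_*,\beta_*\ge1/C$, and (7) holds.*

*Proof.* By (4), $\zeta_*=U_*-\kappa_*\xi_*$ is bounded in $L^2$. So $\mathbb P(|\zeta_*|\le T)\ge\frac12$ for a fixed $T$, and $\nu_*\ge c_L(T)/(2+2\kappa_*L_2)$. Next, $\beta_*\ge\mathbb E[Z\xi_*]=\nu_*\alpha_*$.

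The map $g\mapsto\theta_*$ is $(\beta_*/\nu_*)$-Lipschitz, so $\operatorname{Var}|\theta_*-m|\le C/n$ for every $m$. Taking $m=\mu_*$ gives the first limit in (7). Taking $m=0$ gives the second, because $\mathbb E|\theta_*|\le M-3$. ∎

**Lemma A.2 (Concentration of minima).** *Let $\mathcal S\subset\mathbb B$ be nonempty and compact, let $h$ be continuous, both deterministic, and let $0\le\sigma\le L_1+1$. Let $B_i\in\{0,1\}$ be independent of each other, of the data and of $g$; they may be constant. Then*

$$
Y:=\min_{\theta\in\mathcal S}\Big\{h(\theta)+\frac1n\sum_iB_i\ell_i(\theta)+\sigma g^\top\theta\Big\}
$$

*satisfies $\|Y-\mathbb EY\|_{L^4}\le Cn^{-1/2}$, uniformly in all these choices.*

*Proof.* Assumption 2 with $A=uu^\top$ gives $\|x^\top u\|_{L^4}\le C|u|$. Let $Y_i$ be the minimum without term $i$, attained at a point $\theta'$ independent of $(x_i,y_i)$. Then $0\le Y-Y_i\le\ell_i(\theta')/n$, so $\|Y-Y_i\|_{L^4}\le C/n$.

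Reveal $g$ first and then the triples $(B_i,x_i,y_i)$ in order. The $i$th martingale difference of $Y$ equals that of $Y-Y_i$. Item 4 therefore gives $\|Y-\mathbb E[Y\mid g]\|_{L^4}\le Cn^{-1/2}$. Finally, $\mathbb E[Y\mid g]$ is $\sigma M$-Lipschitz in $g$, and item 2 applies. ∎

## B Proof of Proposition 4

Fix $k\le n$ and an admissible $(Q,\sigma)$. In this appendix, constants and errors may depend on $\gamma$ but not on $k$, $Q$ or $\sigma$.

### B.1 Shifting the Gaussian vector

Let $\Psi$ be the objective in (8). For fixed training data, write its minimizer as $\theta=\Theta(g)$. By strong convexity, $-\Theta$ is monotone and $(\sigma/\gamma)$-Lipschitz. Put $J:=-D\Theta/\sigma$, with $J:=0$ on the null set where $\Theta$ is not differentiable. Then $\|J\|_{\rm op}\le1/\gamma$ and $\operatorname{tr}J\ge0$. Define

$$
\mu:=\mathbb E\theta,\qquad\alpha^2:=\mathbb E|\theta-\mu|^2,\qquad\kappa:=-\frac{\mathbb E[g^\top\theta]}\sigma=\frac{\mathbb E\operatorname{tr}J(g)}n\in[0,C].
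$$

The last equality is Gaussian integration by parts.

Let $(x,y)$ be a fresh pair. Adding the function $v\mapsto rx^\top v/n$ to $\Psi$ has the same effect as replacing $g$ by

$$
g_r:=g+\frac{rx}{\sigma n}.
$$

By Fubini's theorem, almost surely $\frac{d}{dr}\Theta(g_r)=-J(g_r)x/n$ for almost every $r$.

Let $\theta^+$ minimize $\Psi^+:=\Psi+L_y(x^\top\cdot)/n$. Comparing optimality conditions shows that

$$
\theta^+=\Theta(g_{r^+}),\qquad r^+:=L_y'(x^\top\theta^+)\in[-L_1,L_1].\tag{13}
$$

**Lemma B.1 (Shift).** *Let $H(v)$ be a measurable function of $v\in\mathbb R^p$, of $x$ and of the training data, with $0\le H\le C(1+|x|^2/n)$. Then, for deterministic $|r|\le L_1$,*

$$
\mathbb EH(g_r)\le C\|H(g)\|_{L^2}+Cn^{-1/2}.
$$

*Proof.* Given $x$ and the data, the density of $g_r$ with respect to the law of $g$ has second moment $\exp(r^2|x|^2/(\sigma^2n))$. This is bounded on $\{|x|^2\le2p\}$, where Cauchy–Schwarz gives the first term. Assumption 2 with $A=I$ gives $\mathbb P(|x|^2>2p)\le C/n$ and $\mathbb E|x|^4\le Cn^2$. The complementary event therefore contributes at most $Cn^{-1/2}$. ∎

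### B.2 Concentration and Gaussian scores

**Lemma B.2 (Concentration of the minimizer).**

1. *For every $m\in\mathbb R^p$, $\operatorname{Var}|\theta-m|+\operatorname{Var}(g^\top\theta)\le Cn^{-1/2}$.*
2. *If $q:\mathbb R^p\to\mathbb R^p$ is $C^1$ and $\|Dq\|_{\rm hs}\le1$ on $\mathbb B$, then $\mathbb E|q(\theta)-\mathbb Eq(\theta)|^2\le Cn^{-1/2}$.*

*Proof.* (1) Let $h(v)$ be $|v-m|$ or $g^\top v$, and let $s:=n^{-1/4}$. By (10), $h(\theta)$ equals $[\min(\Psi+sh)-\min\Psi]/s$ up to an error $O(s)$ in $L^2$. By Lemma A.2, each of the two minima has standard deviation $O(s^2)$.

(2) Put $A(v):=Dq(\Theta(v))J(v)$ and $H(v):=|A(v)x|^2/n$. The matrix $A(g)$ is independent of $x$ and has Hilbert–Schmidt norm at most $1/\gamma$. Assumption 2 gives $\|H(g)\|_{L^2}\le C/n$. By (13), Cauchy–Schwarz and Lemma B.1,

$$
\mathbb E|q(\theta^+)-q(\theta)|^2\le\frac{L_1}n\int_{-L_1}^{L_1}\mathbb EH(g_r)\,dr\le Cn^{-3/2}.
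$$

Used with $k-1$ in place of $k$, this bounds the effect of deleting any one observation.

Now apply Efron–Stein to each coordinate of $q(\theta)$ and sum. The observations contribute at most $Ckn^{-3/2}$. By item 2, the input $g$ contributes at most $\sigma^2\mathbb E\|A(g)\|_{\rm hs}^2/n\le C/n$. ∎

**Lemma B.3 (Gaussian scores).** *Uniformly over measurable $f(u;x,y)$ that are 1-Lipschitz in $u$,*

$$
\mathbb E\big[f(x^\top\theta;x,y)-f(x^\top\mu+\alpha Z;x,y)\big]=o(1).
$$

*Proof.* We suppress the arguments $x,y$ and assume $f(0)=0$. Mollifying in $u$ at a fixed scale $\tau$ changes $f$ by at most $\tau$ and bounds $f',f'',f'''$ in terms of $\tau$. It thus suffices to prove a bound $O(n^{-1/4})$ for such smooth $f$.

For $s\in[0,1]$ and deterministic $v\in\mathbb R^p$, put

$$
U_s(v):=x^\top\mu+s\,x^\top(v-\mu)+\sqrt{1-s^2}\,\alpha Z,
$$

$$
a(v):=\mathbb Ef''(U_s(v)),\qquad q(v):=\mathbb E[xf'(U_s(v))]-s\,a(v)(v-\mu).
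$$

Then

$$
Dq(v)=sA-s^2(v-\mu)\,\mathbb E[x^\top f'''(U_s(v))],\qquad A:=\mathbb E[(xx^\top-I)f''(U_s(v))].
$$

The rank-one term is bounded on $\mathbb B$. By Assumption 2,

$$
\|A\|_{\rm hs}^2=\mathbb E\big[(x^\top Ax-\operatorname{tr}A)f''(U_s(v))\big]\le C\|A\|_{\rm hs}.
$$

Hence $\|Dq\|_{\rm hs}\le C$ on $\mathbb B$. For $s<1$, integration by parts in $Z$ gives

$$
\frac d{ds}\mathbb Ef(U_s(\theta))=\mathbb E\big[(\theta-\mu)^\top q(\theta)\big]+s\,\mathbb E\big[a(\theta)(|\theta-\mu|^2-\alpha^2)\big].
$$

The vector $\theta-\mu$ is centered and bounded. So the first term is $O(n^{-1/4})$ by Lemma B.2(2), and the second is $O(n^{-1/4})$ by Lemma B.2(1). Integrate over $s$. ∎

### B.3 The two insertion costs

For $\xi\in\Xi$, put

$$
\mathcal I(\xi):=\mathbb E\Big[\xi\,(x^\top\mu+\alpha Z)-\frac\kappa2\xi^2-L_y^*(\xi)\Big].
$$

**Lemma B.4 (Cost of an observation).** *For $k<n$, the functional $\mathcal I$ has a maximizer $\xi^\circ\in\Xi$, and*

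$$
n\big[V_{k+1}(Q,\sigma)-V_k(Q,\sigma)\big]=\mathcal I(\xi^\circ)+o(1).
$$

*Proof.* *Linear response.* Put $H(v):=|x^\top J(v)x/n-\kappa|$. With $J=J(g)$,

$$
\|H(g)\|_{L^2}\le\Big\|\frac{x^\top Jx-\operatorname{tr}J}n\Big\|_{L^2}+\Big\|\frac{\operatorname{tr}J}n+\frac{g^\top\theta}\sigma\Big\|_{L^2}+\Big\|\frac{g^\top\theta}\sigma+\kappa\Big\|_{L^2}\le Cn^{-1/4}.
$$

The three terms are bounded, respectively, by Assumption 2, by item 5 with $u(z)=\Theta(z/\sqrt n)$, and by Lemma B.2(1).

Let $\varphi(r):=n[\min(\Psi+rx^\top\cdot/n)-\min\Psi]$. By (10), $\varphi'(r)=x^\top\Theta(g_r)$, so $\varphi''(r)=-x^\top J(g_r)x/n$ almost everywhere. Integrating twice and using Lemma B.1,

$$
\mathbb E\sup_{|r|\le L_1}\Big|\varphi(r)-r\,x^\top\theta+\frac\kappa2r^2\Big|\le L_1\int_{-L_1}^{L_1}\mathbb EH(g_r)\,dr=o(1).\tag{14}
$$

*Duality.* We have

$$
n[\min\Psi^+-\min\Psi]=\max_{|r|\le L_1}\{\varphi(r)-L_y^*(r)\}.
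$$

Indeed, Fenchel–Young gives "$\ge$", and (13) gives equality at $r=r^+$. By (14), the expectation of this quantity is $\mathbb E\,e_y(x^\top\theta)+o(1)$, where

$$
e_y(u):=\max_{|r|\le L_1}\Big\{ru-\frac\kappa2r^2-L_y^*(r)\Big\}.
$$

The function $e_y$ is $L_1$-Lipschitz, so Lemma B.3 lets us replace $x^\top\theta$ by $x^\top\mu+\alpha Z$.

The maximum defining $e_y(u)$ is attained at $r=L_y'(\operatorname{prox}_{\kappa L_y}(u))$, which is nondecreasing in $u$. Hence $\xi^\circ:=L_y'(\operatorname{prox}_{\kappa L_y}(x^\top\mu+\alpha Z))$ belongs to $\Xi$ and maximizes $\mathcal I$, with $\mathcal I(\xi^\circ)=\mathbb E\,e_y(x^\top\mu+\alpha Z)$. ∎

*Proof of Proposition 4.* Let $\sigma':=\sqrt{\sigma^2+\mathbb E[\xi^2]/n}$, so that $n(\sigma'-\sigma)=\mathbb E[\xi^2]/(2\sigma)+O(1/n)$. Applying $T_{\xi,m}$ adds to $\Psi$ the function $h_{\xi,m}(v)/n+(\sigma'-\sigma)g^\top v$, whose Lipschitz constant is at most $C(1+|g|)/n$. By (10) and $\mathbb E[g^\top\theta]=-\sigma\kappa$,

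$$
n\big[V_k(T_{\xi,m}(Q,\sigma))-V_k(Q,\sigma)\big]=\mathcal I(\xi)+\mathbb E[Z\xi]\,\big(\mathbb E|\theta-m|-\alpha\big)+O(1/n).\tag{15}
$$

Take $m^\circ:=\mu$. Since $\mathbb E|\theta-\mu|\le\alpha$, the right side of (15) at $(\xi,m^\circ)$ is at most $\mathcal I(\xi^\circ)+o(1)$.

For any $m$, Lemma B.2(1) gives $(\mathbb E|\theta-m|)^2\ge\mathbb E|\theta-m|^2-o(1)\ge\alpha^2-o(1)$. So the right side of (15) at $(\xi^\circ,m)$ is at least $\mathcal I(\xi^\circ)-o(1)$.

Comparing both bounds with Lemma B.4 finishes the proof. ∎

## C Proof of Proposition 6

If $\rho$ is $\gamma_{\rm sc}$-strongly convex, then $F$ is $(\gamma_{\rm sc}/K)$-strongly convex and $\operatorname{diam}\mathcal N_\delta\le C\sqrt\delta$.

Assume now that $\rho=\lambda\|\cdot\|_1$. We write $w=\sqrt n\,\Sigma_x^{-1/2}\theta$ for the original coordinates of $\theta$. The vector $S:=\sqrt n\,\Sigma_x^{1/2}s_*$ lies in $\lambda\,\partial\|W_*\|_1$, and

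$$
S=\text{(a deterministic vector)}-\nu_*\Sigma_xW_*-\beta_*G,\qquad\mathcal R_*(\theta)=\frac1n\sum_j(\lambda|w_j|-S_jw_j).\tag{16}
$$

### C.1 Sparsity

**Lemma C.1 (The surrogate).** *There are fixed $\omega\in(0,1/7)$ and $a\in(0,\lambda_-)$ such that*

$$
\mathbb E\,\#\{j:|S_j|>\lambda-a\}\le(1-6\omega)n.
$$

*Proof.* On $\{W_{*,j}=0\}$, the vector $W_*$ equals the minimizer in (2) under the constraint $w_j=0$. That minimizer does not depend on $G_j$. Given the other coordinates, $G_j$ is Gaussian with variance at least $\underline c_x$. So (16) and $\beta_*\ge1/C$ give, for all $a\ge0$,

$$
\mathbb P\big(W_{*,j}=0,\ \lambda-a\le|S_j|\le\lambda\big)\le Ca.\tag{17}
$$

Take $a=0$. Since $W_*$ and $S$ are continuous in $G$, the support $I$ of $W_*$ and the vector $S_I$ are almost surely locally constant. Differentiating (16) on $I$ gives $\operatorname{tr}(\Sigma_xD_GW_*)=-\beta_*|I|/\nu_*$. Gaussian integration by parts and (3) then yield

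$$
\frac{\mathbb E|I|}n=\nu_*\kappa_*\le\frac{\kappa_*L_2}{1+\kappa_*L_2}\le1-7\omega
$$

for a fixed $\omega\in(0,1/7)$, because $\kappa_*$ is bounded. Now sum (17) over $j$, with $a$ small enough that $Cap\le\omega n$. ∎

**Lemma C.2 (Near-minimizers).** *Fix $\tau>0$ and $0<\delta\le a\tau\omega/2$. With probability tending to one, all $\theta,\theta'\in\mathcal N_\delta$ satisfy*

$$
\#\{j:|w_j-w_j'|\ge2\tau/\omega\}\le(1-4\omega)n .
$$

*Proof.* Take

$$
f(\theta):=-\frac an\sum_j\min\{|w_j|,\tau\}.
$$

Then $R+f=\frac1n\sum_j\big[(\lambda-a)|w_j|+a(|w_j|-\tau)_+\big]$ is convex. By (16),

$$
f+\mathcal R_*\ge-\frac{a\tau}n\,\#\{j:|S_j|>\lambda-a\}.
$$

Combine (9), Lemma C.1 and (12), letting $n\to\infty$ and then $\epsilon\downarrow0$. This gives

$$
\mathbb E\min(F+f)-\mathbb E\min F\ge-a\tau(1-6\omega)-o(1).
$$

By Lemma A.2, with probability tending to one, $\min(F+f)\ge\min F-a\tau(1-6\omega)-\delta$. On this event every $\theta\in\mathcal N_\delta$ satisfies

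$$
f(\theta)\ge\min(F+f)-F(\theta)\ge-a\tau(1-5\omega).
$$

It therefore has at most $(1-5\omega)n$ coordinates with $|w_j|\ge\tau$.

The set $\mathcal N_\delta$ is convex, so this bound holds along the whole segment from $\theta$ to $\theta'$. A coordinate with $|w_j-w_j'|\ge2\tau/\omega$ has modulus at least $\tau$ on a fraction at least $1-\omega$ of that segment. Averaging over the segment, the number of such coordinates is at most $(1-5\omega)n/(1-\omega)\le(1-4\omega)n$. ∎

### C.2 Curvature along sparse directions

*Proof of Proposition 6 for Lasso.* Fix $b>0$. By (11) and Markov's inequality, there is $C_b\ge1$ such that, with probability at least $1-b$,

$$
\frac1n\sum_i|x_i^\top v|\le C_b|v|\qquad\text{for all }v\in\mathbb R^p.\tag{18}
$$

*A net.* Call $u$ *sparse* if $\Sigma_x^{-1/2}u$ has at most $(1-4\omega)n$ nonzero coordinates. For small $r>0$, put $\chi:=\omega r/(4C_b)$. The sparse unit vectors have a $\chi$-net $\mathcal U$ of unit vectors with $|\mathcal U|\le2^p(3/\chi)^{(1-4\omega)n}$.

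By anti-concentration, the probability that some $u\in\mathcal U$ has fewer than $3\omega n$ indices with $|x_i^\top u|>r$ is at most

$$
2^p(3/\chi)^{(1-4\omega)n}\cdot2^n(A_{\rm ac}r)^{(1-3\omega)n}\le(CC_b\,r^\omega)^n .
$$

Fix $r$ so that this tends to zero. Then fix $\tau$ with $\sqrt{Kp/n}\,(2\tau/\omega)\le\chi b/2$ for large $n$, and let $0<\delta\le a\tau\omega/2$. We work on the event where (18), the net property and the conclusion of Lemma C.2 all hold. Its probability is at least $1-b-o(1)$.

*The midpoint.* Suppose that $\theta,\theta'\in\mathcal N_\delta$ and that $d:=\theta-\theta'$ has $|d|>b$. By Lemma C.2, $d$ is within $\chi b/2$ of a sparse vector. Hence $d/|d|$ is within $2\chi$ of some $u\in\mathcal U$.

By (18), each of the conditions

$$
\big|x_i^\top(d/|d|-u)\big|>r/2,\qquad|x_i^\top\theta|+|x_i^\top\theta'|>T:=2C_bM/\omega
$$

holds for at most $\omega n$ indices. So at least $\omega n$ indices have $|x_i^\top d|\ge rb/2$ and both scores in $[-T,T]$. The curvature of these losses, together with convexity of the other terms, gives

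$$
\delta\ge\frac{F(\theta)+F(\theta')}2-F\Big(\frac{\theta+\theta'}2\Big)\ge\frac{\omega\,c_L(T)\,r^2b^2}{32}.
$$

The right side does not depend on $\delta$, so this is impossible for small $\delta$. ∎

## D Proof of Theorem 1 and its corollaries

*Proof of Theorem 1.* Fix $b\in(0,1/12)$ and take $\delta$ from Proposition 6. We have $F(\theta_\epsilon)-\min F\le2\sup_{\mathbb B}|F-F_\epsilon|$. So (12) lets us fix $\epsilon$ with $\mathbb P(\theta_\epsilon\notin\mathcal N_\delta)\le b$. Proposition 5 and (7) give $\mathbb P(|\theta_\epsilon|>M-1)\to0$. Thus, for large $n$, the event

$$
\mathcal E:=\{\operatorname{diam}\mathcal N_\delta\le b,\ \ \theta_\epsilon\in\mathcal N_\delta,\ \ |\theta_\epsilon|\le M-1\}
$$

has probability at least $1-3b$.

*Localization.* Let

$$
\Gamma:=\min_{|\theta|=M}F-\min_{\mathbb B}F\ge0.
$$

On $\mathcal E$, the set $\mathcal N_\delta$ misses the sphere $|\theta|=M$, so $\Gamma>\delta$. Hence $\mathbb E\Gamma\ge3\delta/4$, and Lemma A.2 gives $\mathbb P(\Gamma=0)=O(n^{-2})$.

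If $\hat\theta\notin\mathbb B$, the segment from a minimizer over $\mathbb B$ to $\hat\theta$ crosses the sphere, and convexity forces $\Gamma=0$. Moreover $R(\hat\theta)\le F(0)\le L_0$, which gives $|\hat\theta|^2\le Cn$ under either alternative of Assumption 3.

*Conclusion.* On $\mathcal E$, both $\hat\theta$ and $\theta_\epsilon$ lie in $\mathcal N_\delta$. Therefore

$$
\mathbb E|\hat\theta-\theta_\epsilon|^2\le b^2+4M^2\,\mathbb P(\mathcal E^c)+Cn\,\mathbb P(\Gamma=0)\le b^2+12M^2b+o(1).
$$

Since $d_2(\theta_\epsilon,\theta_*)\to0$ and $b$ is arbitrary, $d_2(\hat\theta,\theta_*)\to0$. The spectral bounds on $\Sigma_x$ carry this back to the original coordinates. The mean and the centered $L^2$ norm are 1-Lipschitz for $d_2$, and $\alpha_*$ is bounded, so (5) follows. ∎

*Proof of Corollary 2.* Lemma B.3 applies to $\theta_{1/2}$, whose mean and variance approach $\mu_*$ and $\alpha_*^2$ by Proposition 5. Also $d_2(\hat\theta,\theta_{1/2})\to0$. Couple these two vectors optimally and independently of $(x,y)$. Then $\mathbb E|x^\top(\hat\theta-\theta_{1/2})|\to0$, which proves the first claim.

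For the second, take $\partial_uf(u;x)$ to be the sign of the difference of the two conditional distribution functions.

For the third, bound the error indicator above and below by $(1/\tau)$-Lipschitz functions of the score that agree outside $[-\tau,\tau]$. Since $\mathbb P(|U_*|\le\tau)\le\tau/\alpha_*$, we conclude by letting $n\to\infty$ and then $\tau\downarrow0$. ∎

*Proof of Corollary 3.* It suffices to treat subsequences along which $t=t_n\to t_\infty$. Let $\widetilde F$ be the normalized objective of $W_t$, and let $\tilde\theta$ be the image of $W_t$. Relabel the observations so that the retained ones come first; this does not change the law of $\widetilde F$. Their number is $t_\infty n+o(n)$ in $L^1$, so (11) gives two cases.

- If $t_\infty=1$, then $\mathbb E\sup_{\mathbb B}|\widetilde F-F|\to0$.
- If $t_\infty<1$, then $\mathbb E\sup_{\mathbb B}|\widetilde F-F_\epsilon|\to0$ for $\epsilon=1-t_\infty$, and $F_\epsilon$ is uniformly strongly convex.

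In both cases, for each $b$ there are $\delta$ and $\epsilon$ such that the event $\mathcal E$, defined with the near-minimizers of $\widetilde F$, has probability at least $1-3b$. Lemma A.2 allows selectors, so again $\mathbb P(\Gamma=0)=O(n^{-2})$.

Completing the square gives

$$
(1-t)P(\theta)+\sqrt{1-t}\,\beta_*g^\top\theta\ge-C(1+|g|^2).
$$

Hence $R(\tilde\theta)\le C(1+|g|^2)$ and $|\tilde\theta|^2\le Cn(1+|g|^4)$. By Hölder's inequality,

$$
\mathbb E\big[|\tilde\theta|^2\mathbf 1_{\{\Gamma=0\}}\big]\le Cn\,\mathbb P(\Gamma=0)^{3/4}\to0.
$$

The concluding step of Theorem 1 now yields $d_2(\tilde\theta,\theta_*)\to0$. This is the only property of $\hat\theta$ used in (5) and in Corollary 2. ∎
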